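\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\rap}{rap}
\DeclareMathOperator{\lap}{lap}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Gdim}{Gdim}
\def\lhom{\underline{\Hom}}
\def\HH{\mathrm{H}}
\def\Db{\mathrm{D}^{\mathrm b}}
\def\m{\mathfrak m}
\def\p{\mathfrak p}
\def\B{\mathcal B}
\def\C{\mathcal C}
\def\F{\mathcal F}
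\def\G{\mathcal G}
\def\J{\mathcal J}
\def\T{\mathcal T}
\def\W{\mathcal W}
\def\X{\mathcal X}
\def\Y{\mathcal Y}
\def\sG{\underline{\G}}
\def\gt{\G^{\bot}}
\def\tgt{{}^{\bot}(\G^{\bot})}

\begin{document}

\title{The double orthogonal of the G-projective modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be the category of finitely generated G-projective modules over a Noetherian ring.
Takahashi asked whether $\G=\tgt$ over every commutative Henselian local ring, the orthogonals being taken among finitely generated modules.
This is known in the Cohen--Macaulay case.
We prove it for every commutative Noetherian ring and every module-finite algebra over such a ring, in the stronger form that $(\G,\gt)$ is a hereditary cotorsion pair.
We then construct a two-sided Artinian ring over which the equality fails.
We also describe the modules with right $\G$-approximations over an arbitrary Noether algebra, and turn Takahashi's sufficient conditions for the contravariant finiteness of $\G$ into characterizations.
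\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

G-projective modules are the modules of dimension zero in Auslander and Bridger's theory of G-dimension \cite{ABr}.
Over a Gorenstein local ring they are the maximal Cohen--Macaulay modules, and Auslander and Buchweitz \cite{ABu} showed that they can be recognized by the vanishing of Ext against the modules of finite projective dimension.
Over a general ring, the definition imposes conditions on both a module and its dual.
The main purpose of this paper is to decide whether the vanishing of Ext against finitely generated modules still recognizes them.

Throughout, $\Lambda$ is a two-sided Noetherian ring and $R$ is a commutative Noetherian ring.
We call $\Lambda$ a \emph{Noether $R$-algebra} if it is an $R$-algebra which is finitely generated as an $R$-module.
We write $\md\Lambda$ for the category of finitely generated left $\Lambda$-modules, and $\G$ for its subcategory of G-projective modules.
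Subcategories are full and closed under isomorphisms.
For $\X\subseteq\md\Lambda$ we put
\begin{align*}
\X^{\bot}&=\{M\in\md\Lambda\mid\Ext^i_\Lambda(X,M)=0\text{ for all }X\in\X\text{ and }i>0\},\\
{}^{\bot}\X&=\{M\in\md\Lambda\mid\Ext^i_\Lambda(M,X)=0\text{ for all }X\in\X\text{ and }i>0\},
\end{align*}
and we define $\X^{\sf L}$ and ${}^{\sf L}\X$ in the same way using only $i=1$.

Working over a commutative Henselian local ring, Takahashi \cite[Theorem 4.5]{T} proved that $\G=\tgt$ if and only if all modules in $\tgt$ are torsionless.
He deduced the equality for generically Gorenstein Cohen--Macaulay rings with a canonical module, and raised the following problem \cite[Question 4.7]{T}.

\begin{ques}\label{q}
Does the equality $\G=\tgt$ hold without further assumptions on the ring?
\end{ques}

The best previous answer that we know is due to Dey, Liu and Lu \cite[Theorem 1.1]{DLL}.
They proved that $(\G,\gt)$ is a hereditary cotorsion pair in $\md\Lambda$ under three assumptions: $R$ is Cohen--Macaulay, $R$ is local or has a canonical module, and the Noether $R$-algebra $\Lambda$ is maximal Cohen--Macaulay over $R$.
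For modules that need not be finitely generated, the analogous statement holds over any ring by work of Cort\'es-Izurdiaga and \v{S}aroch \cite{CIS}.
Our main result removes the three assumptions, and shows that the finitely generated statement does not extend to all Noetherian rings.

\begin{thm}\label{main}
\begin{enumerate}
\item[{\rm(1)}]
Over every Noether algebra, and in particular over every commutative Noetherian ring, one has $\G=\tgt={}^{\sf L}(\G^{\sf L})$.
\item[{\rm(2)}]
There is a two-sided Artinian ring over which $\G\neq\tgt$.
\end{enumerate}
\end{thm}

The first part is proved in Sections \ref{s2} and \ref{s3}.
As in \cite{T} and \cite{DLL}, we show that the modules in question are torsionless and then take cosyzygies repeatedly.
Those papers use a canonical module for this.
We use instead bounded complexes of injective modules with cohomology of finite length, which exist over every Noether algebra.
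The second part is proved in Section \ref{s4}.
It combines an example of Schulz \cite{Schulz} with Cohn's extensions of division rings having different left and right degrees \cite{Cohn}.

The remaining two sections concern $\rap\G$ and $\lap\G$, the subcategories of modules having right and left $\G$-approximations, respectively.
In Section \ref{s5} we extend the descriptions of $\rap\G$ in \cite[Theorems 6.8 and 7.5]{T} from Henselian local rings to all Noether algebras.
In Section \ref{s6} the ring is commutative and local.
Christensen, Piepmeyer, Striuli and Takahashi \cite{CPST} proved that, over a Henselian ring, $\G$ is contravariantly finite only if the ring is Gorenstein or all G-projective modules are free.
Mifune and Tanigawa \cite{MT} have since classified all contravariantly finite resolving subcategories over such a ring.
We show that each of the conditions in \cite[Theorems 5.3 and 8.9, Proposition 8.10]{T} is equivalent to this dichotomy.
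The ring is no longer assumed to be reduced, a domain, generically Gorenstein or Cohen--Macaulay, or to have a canonical module.
We retain the Henselian hypothesis only for the first of the three conditions.

We close the introduction with some terminology.

\begin{defn}
Let $\X\subseteq\mathcal M$ be subcategories of $\md\Lambda$.
\begin{enumerate}
\item[(1)]
$\X$ is \emph{thick} if it is closed under direct summands and contains the third term of a short exact sequence whenever it contains two of them.
It is \emph{resolving} if it contains $\Lambda$ and is closed under direct summands, extensions and kernels of epimorphisms.
\item[(2)]
A \emph{right $\X$-approximation} of $M$ is a homomorphism $X\to M$ with $X\in\X$ through which all homomorphisms from objects of $\X$ to $M$ factor.
If each $M\in\mathcal M$ has one, then $\X$ is \emph{contravariantly finite} in $\mathcal M$.
\emph{Left approximations} and \emph{covariant finiteness} are defined dually.
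\item[(3)]
$(\X,\X^{\sf L})$ is a \emph{hereditary cotorsion pair} if $\X={}^{\sf L}(\X^{\sf L})$ and $\X^{\sf L}=\X^\bot$.
\end{enumerate}
\end{defn}

\section{Test modules in $\gt$}\label{s2}

In this section we produce the modules in $\gt$ that will detect G-projectivity.
We first fix notation and recall some standard facts.

Complexes are indexed cohomologically, and $(-)^*=\Hom_\Lambda(-,\Lambda)$.
A complex $T$ of finitely generated projective modules is \emph{totally acyclic} if $T$ and $T^*$ are exact.
A module is \emph{G-projective} if it is isomorphic to $\Coker(T^{-1}\to T^0)$ for such a complex $T$.
We write $\Omega M$ and $\tr M$ for a syzygy and a transpose of $M$, and $\lhom$ for homomorphisms modulo those factoring through projective modules.
The subcategory $\G$ is resolving, so $\G^{\sf L}=\gt$.
A module is G-projective if and only if its transpose is, and $\Gdim M\le n$ if and only if $\Omega^nM\in\G$.
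There is an isomorphism
\begin{equation}\label{tor}
\lhom_\Lambda(M,N)\cong\Tor_1^\Lambda(\tr M,N).
\end{equation}
For these facts see \cite{ABr}.

Let $T$ be any complex of finitely generated projective modules.
For a bounded complex $C$ of arbitrary $\Lambda$-modules, put
$$
h_T^i(C)=\HH^i(\Hom_\Lambda(T,C)).
$$
The functor $\Hom_\Lambda(T,-)$ preserves short exact sequences.
By induction on the length, it therefore sends bounded exact complexes to exact complexes.
Hence $h_T$ is a cohomological functor on the bounded derived category.
If $T$ is exact, then $h_T$ vanishes on bounded complexes of injective modules, and for every module $Y$ we have
\begin{equation}\label{hext}
h_T^i(Y)\cong\Ext^1_\Lambda(\Coker(T^{-i}\to T^{1-i}),Y).
\end{equation}
Consequently, a module $Y\in\md\Lambda$ lies in $\gt$ if and only if $h_T^i(Y)=0$ for all $i$ and all totally acyclic $T$.
In particular, $\gt$ is thick.

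For the rest of this section, $\Lambda$ is a Noether $R$-algebra.
A $\Lambda$-module then has finite length if and only if it has finite length over $R$.
We identify $\Db(\md\Lambda)$ with the derived category of bounded complexes having finitely generated cohomology.

\begin{defn}
Let $\J$ be the class of bounded complexes of injective $\Lambda$-modules whose cohomology has finite length.
Let $\T$ be the smallest thick subcategory of the triangulated category $\Db(\md\Lambda)$ containing $\Lambda$ and $\J$.
Put $\Y=\Y(\Lambda)=\T\cap\md\Lambda$.
\end{defn}

The subcategory $\Y$ contains the finitely generated projective modules and is closed under syzygies.
If $T$ is totally acyclic, then $h_T$ vanishes on $\Lambda$ and on $\J$, hence on $\T$.
Therefore
\begin{equation}\label{ysub}
\Y\subseteq\gt.
\end{equation}
The first lemma passes from complexes in $\T$ to modules in $\Y$.

\begin{lem}\label{tomod}
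Let $C\in\T$ satisfy $\HH^i(C)=0$ for $i<0$.
Then there is an exact triangle $P\to C\to Y\to P[1]$, where $Y\in\Y$ and $P$ is a bounded complex of finitely generated projective modules concentrated in positive degrees.
The induced map $\HH^0(C)\to Y$ is injective.
\end{lem}

\begin{proof}
Take a bounded above resolution $Q$ of $C$ by finitely generated projective modules, and let $P$ be the subcomplex $Q^{\ge1}$.
Then $Q/P$ is quasi-isomorphic to the module $Y=\Coker(Q^{-1}\to Q^0)$.
This gives the triangle, and $Y\in\T$ because $P,C\in\T$.
The last assertion follows from $\HH^0(P)=0$.
\end{proof}

The second lemma says that complexes in $\J$ can play the role of injective hulls.
It rests on the classical device of combining a Koszul complex with Matlis duality.

\begin{lem}\label{hull}
Let $C$ be a bounded complex, concentrated in nonnegative degrees, whose cohomology has finite length.
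Then there are a complex $J\in\J$ concentrated in nonnegative degrees and a chain map $C\to J$ which is injective on $\HH^0$.
\end{lem}

\begin{proof}
We may assume that $C$ is not exact.
Let $I=(x_1,\dots,x_n)$ be the annihilator in $R$ of the cohomology of $C$, so that $R/I$ is Artinian.
Put $C_0=C$.
Suppose that $C_{j-1}$ has been defined, and that its cohomology has finite length and is killed by a power of $I$.
Choose a positive power $y_j$ of $x_j$ killing this cohomology, and let $C_j$ be the mapping cone of $y_j:C_{j-1}\to C_{j-1}$.
The long exact sequence shows that $\HH^0(C_{j-1})\to\HH^0(C_j)$ is injective, and that the cohomology of $C_j$ again has finite length and is killed by a power of $I$.
We have $C_n\cong K\otimes_RC$, where $K$ is the Koszul complex of $R$ on $y_1,\dots,y_n$, placed in degrees $-n,\dots,0$.

Put $L=\HH^0(K\otimes_RC)$.
There is an $R$-linear embedding $L\to E$, where $E$ is a finite direct sum of injective hulls of simple $R$-modules.
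By adjunction, $L$ embeds $\Lambda$-linearly in the injective $\Lambda$-module $E'=\Hom_R(\Lambda,E)$.
Extend this embedding to the quotient of $(K\otimes_RC)^0$ by the coboundaries.
We obtain a chain map $K\otimes_RC\to E'$ which is injective on $\HH^0$.
It corresponds to a chain map
$$
C\to J:=\Hom_R(K,E').
$$
The composite $C\to J\to J^0=E'$ equals $C\to K\otimes_RC\to E'$, so $C\to J$ is injective on $\HH^0$.

The complex $J$ consists of injective modules and lies in degrees $0,\dots,n$.
Finally, $\HH^i(J)\cong\Hom_R(\HH^{-i}(K\otimes_R\Lambda),E)$ has finite length, because $R/(y_1,\dots,y_n)$ is Artinian.
\end{proof}

Apply Lemma \ref{hull} to a module, and then Lemma \ref{tomod} to the resulting complex $J$.
This gives the following.

\begin{cor}\label{embed}
Every $\Lambda$-module of finite length embeds in a module in $\Y$.
\end{cor}

\section{The equality $\G=\tgt$ over Noether algebras}\label{s3}

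In this section $\Lambda$ is a Noether $R$-algebra.
We prove Theorem \ref{main}(1) in the following more precise form.

\begin{thm}\label{test}
The following are equivalent for $M\in\md\Lambda$:
\begin{enumerate}
\item[{\rm(1)}] $M\in\G$;
\item[{\rm(2)}] $M\in\tgt$;
\item[{\rm(3)}] $\Ext^1_\Lambda(M,Y)=0$ for all $Y\in\Y$;
\item[{\rm(4)}] $\lhom_\Lambda(M,Y)=0$ for all $Y\in\Y$.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (1) $\Rightarrow$ (2) holds by definition, and (2) $\Rightarrow$ (3) follows from \eqref{ysub}.

(3) $\Rightarrow$ (4):
For $Y\in\Y$, take an exact sequence $0\to\Omega Y\to P\to Y\to0$ with $P$ finitely generated projective.
Since $\Omega Y\in\Y$, every map $M\to Y$ lifts to $P$.

(4) $\Rightarrow$ (1):
We first embed $M$ in a projective module.

\begin{claim}\label{c1}
If $M$ satisfies {\rm(4)}, then there is an exact sequence $0\to M\to P\to M'\to0$ in $\md\Lambda$ such that $P$ is projective and $M'$ satisfies {\rm(3)}.
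\end{claim}

A finite set of generators of $M^*$ gives a map $\theta:M\to P=\Lambda^r$ through which every map from $M$ to a finitely generated projective module factors.
By (4), every map from $M$ to a module in $\Y$ also factors through $\theta$.
Let $\m$ be a maximal ideal of $R$ and let $t>0$.
By Corollary \ref{embed}, the module $M/\m^tM$ embeds in a module in $\Y$.
Hence $\Ker\theta\subseteq\m^tM$.
Krull's intersection theorem now gives $(\Ker\theta)_\m=0$ for every $\m$, so $\theta$ is injective.
Put $M'=\Coker\theta$.
For $Y\in\Y$ the map $\Hom_\Lambda(\theta,Y)$ is surjective, so $\Ext^1_\Lambda(M',Y)=0$.
This proves Claim \ref{c1}.

Since (3) implies (4), the claim can be applied repeatedly.
Splice the resulting sequences with a projective resolution of $M$.
We get an exact complex $T$ of finitely generated projective modules such that $M\cong\Coker(T^{-1}\to T^0)$, and such that $\Coker(T^{j-1}\to T^j)$ satisfies (3) for all $j\ge1$.
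By \eqref{hext},
\begin{equation}\label{neg}
h_T^i(Y)=0\quad\text{for all }Y\in\Y\text{ and }i\le0.
\end{equation}

\begin{claim}\label{c2}
Let $C\in\T$ have cohomology of finite length, with $\HH^j(C)=0$ for $j<0$.
Then $h_T^i(C)=0$ for all integers $i$.
\end{claim}

Take the triangle $P\to C\to Y\to P[1]$ of Lemma \ref{tomod}.
The complex $P$ is a finite extension of the complexes $P^j[-j]$ with $j\ge1$.
So \eqref{neg} gives $h_T^i(P)=0=h_T^i(Y)$ for $i\le0$, and hence $h_T^i(C)=0$ for $i\le0$.

Now let $i\ge0$, and suppose that $h_T^i$ vanishes on all complexes satisfying the hypotheses of the claim.
After truncation, we may assume that $C$ is concentrated in nonnegative degrees.
Take $C\to J$ as in Lemma \ref{hull}, and let $C'$ be its mapping cone.
Then $C'$ lies in $\T$ and has cohomology of finite length.
Moreover $\HH^j(C')=0$ for $j<0$, because $\HH^0(C)\to\HH^0(J)$ is injective.
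Since $T$ is exact, $h_T$ vanishes on $J$.
Therefore $h_T^{i+1}(C)\cong h_T^i(C')=0$, and Claim \ref{c2} follows by induction.

It remains to prove that $T^*$ is exact.
Let $\m=(x_1,\dots,x_n)$ be a maximal ideal of $R$, and let $K_j$ be the Koszul complex of $R$ on $x_1,\dots,x_j$, with $K_0=R$.
Claim \ref{c2} applies to $(K_n\otimes_R\Lambda)[-n]$.
It shows that $K_n\otimes_RT^*\cong\Hom_\Lambda(T,K_n\otimes_R\Lambda)$ is exact.
If $(K_j\otimes_RT^*)_\m$ is exact and $j\ge1$, then $x_j$ acts bijectively on the cohomology modules of $(K_{j-1}\otimes_RT^*)_\m$.
These are finitely generated over $R_\m$, so they vanish by Nakayama's lemma.
Descending induction shows that $(T^*)_\m$ is exact.
As $\m$ was arbitrary, $T$ is totally acyclic and $M\in\G$.
\end{proof}

We have $\G\subseteq\tgt\subseteq{}^{\sf L}(\G^{\sf L})\subseteq{}^{\sf L}\Y$, and the theorem identifies the last term with $\G$.
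This answers Question \ref{q}.

\begin{cor}\label{cot}
One has $\G=\tgt={}^{\sf L}(\G^{\sf L})$.
Thus $(\G,\gt)$ is a hereditary cotorsion pair in $\md\Lambda$.
\end{cor}

The theorem also gives a test for G-dimension in a single degree, in which the G-dimension is not assumed to be finite.

\begin{cor}\label{gdim}
The following are equivalent for $M\in\md\Lambda$ and $n\ge0$:
\begin{enumerate}
\item[{\rm(1)}] $\Gdim M\le n$;
\item[{\rm(2)}] $\Ext^{n+1}_\Lambda(M,Y)=0$ for all $Y\in\Y(\Lambda)$;
\item[{\rm(3)}] $\Tor_{n+1}^\Lambda(Y,M)=0$ for all $Y\in\Y(\Lambda^{\rm op})$.
\end{enumerate}
\end{cor}

\begin{proof}
Condition (2) is Theorem \ref{test}(3) for $\Omega^nM$.
By \eqref{tor}, condition (3) is Theorem \ref{test}(4) for the $\Lambda^{\rm op}$-module $\tr\Omega^nM$.
\end{proof}

\section{A counterexample over an Artinian ring}\label{s4}

In this section we prove Theorem \ref{main}(2).
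The construction has two ingredients.

The first is a theorem of Cohn \cite[Section 5.9]{Cohn}: there are division rings $D\subseteq F$ such that $F$ has finite dimension as a right $D$-vector space and infinite dimension as a left $D$-vector space.
Both properties pass to the extension $D((q))\subseteq F((q))$ of Laurent series rings in a central variable $q$.
Indeed, comparing coefficients shows that a finite right basis remains a right basis, and that left independent elements of $F$ remain left independent.
We may therefore assume that $D$ contains a field $k$ which is central in $F$, and that $k$ contains a nonzero element $q$ which is not a root of unity.

The second ingredient is the algebra studied by Schulz \cite{Schulz},
$$
A=k\langle x,y\rangle/(x^2,\ y^2,\ yx+qxy),
$$
which has basis $1,x,y,xy$.
For $i\in\mathbb Z$ put $a_i=x+q^iy$, so that $a_ia_{i+1}=0$.
Let $T$ be the complex of left $A$-modules with $T^i=A$ whose differential $T^i\to T^{i+1}$ is right multiplication by $a_i$.
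Let $W$ be the right $A$-module $A/a_0A$.

\begin{lem}\label{schulz}
The complexes $T$ and $\Hom_A(T,A)$ are exact.
One has $\HH^i(W\otimes_AT)=0$ for $i<0$, and $\HH^0(W\otimes_AT)\ne0$.
\end{lem}

\begin{proof}
Both $Aa_i$ and $a_iA$ have basis $a_i,xy$.
So all differentials of $T$ and of its dual have rank $2$ on spaces of dimension $4$, which proves the first assertion.
The module $W$ has basis $\bar1,\bar y$, with $\bar1a_i=(q^i-1)\bar y$ and $\bar ya_i=0$.
Thus the differential of $W\otimes_AT$ leaving degree $i$ is zero for $i=0$, while for $i\ne0$ its kernel and image are both $k\bar y$.
\end{proof}

Put $A_D=A\otimes_kD$, $A_F=A\otimes_kF$ and $W_F=W\otimes_kF$.
Then $A_D$ is a subring of $A_F$, and $W_F$ is an $(F,A_F)$-bimodule.
We can thus form the triangular matrix ring
$$
\Lambda=\begin{pmatrix}A_D&0&0\\A_F&A_F&0\\W_F&W_F&F\end{pmatrix}.
$$

\begin{thm}\label{counter}
The ring $\Lambda$ is left and right Artinian, and $\tgt$ contains a $\Lambda$-module which is not torsionless.
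In particular, $\G\neq\tgt$.
\end{thm}

\begin{proof}
Consider the diagonal subring $D\times F\times F$.
The first row of $\Lambda$ has finite left dimension over $D$, and the other two rows have finite left dimension over $F$.
The first column has finite right dimension over $D$, by the choice of $D\subseteq F$, and the other two columns have finite right dimension over $F$.
Hence $\Lambda$ is Artinian on both sides.

Let $e_1,e_2,e_3$ be the diagonal idempotents.
For $j=1,2$, regard $A$ as a subring of $e_j\Lambda e_j$ and put $U_j=\Lambda e_j\otimes_AT$.
This is a complex of finitely generated projective $\Lambda$-modules, and
$$
\Hom_\Lambda(U_j,Y)\cong\Hom_A(T,e_jY)
$$
for every $\Lambda$-module $Y$.
The left $A$-modules $e_1\Lambda=A_D$ and $e_2\Lambda=A_F\oplus A_F$ are free.
So $U_1^*$ and $U_2^*$ are exact by Lemma \ref{schulz}.

Let $\varepsilon\in e_2\Lambda e_1=A_F$ be the element $1$.
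Right multiplication by $\varepsilon$ is an injective map $\Lambda e_2\to\Lambda e_1$ of $(\Lambda,A)$-bimodules with cokernel $A_D$.
It induces an injective chain map $U_2\to U_1$ whose cokernel $T\otimes_kD$ is exact.
The mapping cone $V$ of $U_2\to U_1$ is therefore exact.
Its dual is exact because $U_1^*$ and $U_2^*$ are.
Thus $V$ is totally acyclic.

Let $Y\in\gt$.
Then $\Hom_\Lambda(V,Y)$ is exact.
This means that the $A_D$-linear map $e_1Y\to e_2Y$ given by multiplication by $\varepsilon$ induces isomorphisms of left $D$-vector spaces
$$
\HH^i(\Hom_A(T,e_1Y))\cong\HH^i(\Hom_A(T,e_2Y))\qquad(i\in\mathbb Z).
$$
Since $Y$ is finitely generated, $e_1Y$ is a quotient of some $A_D^r$.
So the left side has finite dimension over $D$.
The right side is a left $F$-vector space, so it is either zero or of infinite dimension over $D$.
Hence both sides are zero, and we have shown that
\begin{equation}\label{u2}
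\Hom_\Lambda(U_2,Y)\text{ is exact for every }Y\in\gt.
\end{equation}

As a complex of $k$-vector spaces, $U_2$ is the direct sum of $T\otimes_kF$ and $(W\otimes_AT)\otimes_kF$.
By Lemma \ref{schulz}, we have $\HH^i(U_2)=0$ for $i<0$ and $\HH^0(U_2)\ne0$.
Hence $\cdots\to U_2^{-1}\to U_2^0$ is a projective resolution of $M=\Coker(U_2^{-1}\to U_2^0)$, and \eqref{u2} gives $M\in\tgt$.
Since $U_2^*$ is exact, every map $M\to\Lambda$ factors through the induced map $M\to U_2^1$.
The kernel of the latter is $\HH^0(U_2)\neq0$, so $M$ is not torsionless.
\end{proof}

\section{Right $\G$-approximations over Noether algebras}\label{s5}

In this section $\Lambda$ is again a Noether algebra, and we describe $\rap\G$.
Minimal approximations, on which \cite{T} relies, need not exist in this generality.
We replace them by idempotents in the stable category.

The stable category $\sG$ of $\G$ is triangulated, with shift $\Omega^{-1}$, and is equivalent to the homotopy category of totally acyclic complexes; see \cite{Bu}.
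For $M\in\md\Lambda$ put
$$
H_M=\lhom_\Lambda(-,M)|_{\sG}.
$$
If $X\in\G$ corresponds to the complex $T$, then $H_M(\Omega^iX)\cong h_T^i(M)$ is the $i$th Tate cohomology of $X$ with coefficients in $M$.
It follows that $H_M$ is a cohomological functor, and that $H_M=0$ if and only if $M\in\gt$.
A short exact sequence $0\to L\to M\to N\to0$ induces a long exact sequence
\begin{equation}\label{les}
\cdots\to H_N\circ\Omega^{-1}\to H_L\to H_M\to H_N\to H_L\circ\Omega\to\cdots.
\end{equation}
In particular, $H_{\Omega M}\cong H_M\circ\Omega^{-1}$.
A functor on $\sG$ is \emph{finitely generated} if it is a quotient of $H_X$ for some $X\in\G$.

The next argument is a variant of one used by Neeman \cite[Section 1]{Nee} to obtain adjoints from precovers.

\begin{lem}\label{idem}
If $H_X\to H_M$ is an epimorphism with $X\in\G$, then $H_M\cong eH_X$ for an idempotent endomorphism $e$ of $X$ in $\sG$.
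\end{lem}

\begin{proof}
All maps in this proof are taken modulo projectives.
By Yoneda's lemma the epimorphism is induced by some $u:X\to M$.
Denote its kernel by $N$.

We first show that for every $f\in N(Z)$ there is an endomorphism $g$ of $X$ with $gf=0$ and $1-g\in N(X)$.
Complete $f$ to a triangle $Z\to X\xrightarrow{p}Z'\to\Omega^{-1}Z$.
Since $uf=0$ and $H_M$ is cohomological, $u=vp$ for some $v:Z'\to M$.
By surjectivity, $v=uw$ for some $w:Z'\to X$.
Then $g=wp$ has the required properties.

The stable endomorphism ring of $X$ is Noetherian, so its right ideal $N(X)$ has finitely many generators $f_1,\dots,f_r$.
Apply the preceding paragraph to $(f_1,\dots,f_r):X^r\to X$.
We obtain $e$ with $eN(X)=0$ and $1-e\in N(X)$.
Thus $e^2=e$ and $ue=u$.
For any $f\in N(Z)$, choose $g$ as above.
Then $e(1-g)=0$, so $ef=egf=0$.
Conversely, $ef=0$ implies $uf=uef=0$.
Hence $N$ is the kernel of $e:H_X\to H_X$.
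\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{rap}
The following are equivalent for $M\in\md\Lambda$:
\begin{enumerate}
\item[{\rm(1)}] $M\in\rap\G$;
\item[{\rm(2)}] $H_M$ is finitely generated;
\item[{\rm(3)}] $H_M$ is a direct summand of $H_X$ for some $X\in\G$;
\item[{\rm(4)}] there is an exact sequence $0\to Y\to X\to M\oplus\Omega M\to0$ with $X\in\G$ and $Y\in\gt$.
\end{enumerate}
Moreover, $\rap\G$ is thick, and it is the smallest subcategory containing $\G$ and $\gt$ which is closed under direct summands and extensions.
\end{thm}

\begin{proof}
The implication (1) $\Rightarrow$ (2) is clear, and (2) $\Rightarrow$ (3) is Lemma \ref{idem}.

(3) $\Rightarrow$ (4):
Write $H_M\cong eH_X$ with $e$ idempotent, and take a triangle $\Omega X\to X'\to X\xrightarrow{1-e}X$ in $\sG$.
The kernel and the cokernel of $1-e$ on $H_X$ are both isomorphic to $H_M$.
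So there is an exact sequence $0\to H_M\circ\Omega^{-1}\to H_{X'}\to H_M\to0$.
It splits because $H_M$ is projective, whence $H_{X'}\cong H_{M\oplus\Omega M}$.
By Yoneda's lemma, this isomorphism is induced by a homomorphism $X'\to M\oplus\Omega M$.
Adding a projective module to $X'$, we may assume that it is surjective.
By \eqref{les} its kernel $Y$ satisfies $H_Y=0$, that is, $Y\in\gt$.

(4) $\Rightarrow$ (1):
The composite $X\to M\oplus\Omega M\to M$ is a right $\G$-approximation.

It follows that $M\in\rap\G$ if and only if $H_M$ is finitely presented.
The finitely presented functors on a triangulated category are closed under kernels, cokernels, extensions and composition with shifts.
Hence \eqref{les} shows that $\rap\G$ is thick.
It contains $\G$ and $\gt$ by (2).

For the last assertion we argue as in \cite[Lemma 6.7]{T}.
Given the sequence in (4), embed $X$ in a finitely generated projective module $P$.
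The pushout gives an exact sequence
$$
0\to X\to P\oplus M\oplus\Omega M\to P/Y\to0,
$$
and $P/Y\in\gt$ since $\gt$ is thick.
\end{proof}

\section{$\G$-approximations over local rings}\label{s6}

In this section $(R,\m,k)$ is a commutative Noetherian local ring, $\Lambda=R$, and $\F$ is the subcategory of free modules.
We determine when $\G$ is contravariantly finite in terms of $\lap\G$ and $\gt$.

Transposition is a duality on the stable module category which preserves $\G$.
Since $\F$ is both covariantly and contravariantly finite, the existence of $\G$-approximations can be tested in the stable category.
Thus, as in \cite[Proposition 8.6]{T},
\begin{equation}\label{trans}
M\in\lap\G\iff\tr M\in\rap\G.
\end{equation}

The following lemma is essentially the main theorem of \cite{CPST}.

\begin{lem}\label{cpst}
If $k\in\rap\G$, then $R$ is Gorenstein or $\G=\F$.
\end{lem}

\begin{proof}
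Let $S$ be the completion of $R$.
Let $\B$ be the closure of $S\otimes_R\G$ in $\md S$ under direct summands and extensions.
By \cite[(2.8), (2.10) and (3.4)]{CPST}, if $k$ has a right $\B$-approximation, then $S$ is Gorenstein or $\B$ consists of free modules.
Both conclusions descend to $R$.

Theorem \ref{rap} gives an exact sequence $0\to Y\to X\to k\oplus\m\to0$ with $X\in\G$ and $Y\in\gt$.
By flat base change, $S\otimes_RY\in\B^\bot$.
Hence $S\otimes_RX\to k$ is a right $\B$-approximation.
\end{proof}

For $n\ge0$, let $\C_n$ consist of the modules $M\in\md R$ such that $\depth M_\p\ge\min\{n,\depth R_\p\}$ for all primes $\p$.
This subcategory is resolving, and it contains $\G$ and all $n$th syzygies.
We have $\C_0=\md R$.
If $R$ is Cohen--Macaulay of dimension $d$, then $\C_d$ consists of the maximal Cohen--Macaulay modules.

\begin{lem}\label{cn}
For every $n\ge0$, one has ${}^{\sf L}(\gt\cap\C_n)\cap\C_n=\G$.
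\end{lem}

\begin{proof}
The left side clearly contains $\G$.
Let $X$ belong to the left side, and put $N=\tr X$.
For $Y\in\Y$ we have $\Omega^{n+1}Y\in\gt\cap\C_n$, so $\Ext^1_R(X,\Omega^{n+1}Y)=0$.
Hence
$$
\Tor_{n+1}^R(N,Y)\cong\lhom_R(X,\Omega^nY)=0
$$
by \eqref{tor}.
Corollary \ref{gdim} now gives $\Gdim N\le n$.

We use two facts from \cite{ABr}.
A nonzero module of finite G-dimension over a local ring has G-dimension at most the depth of the ring.
Its G-dimension is the largest $i$ for which its $i$th Ext into the ring is nonzero.

Suppose that $N\notin\G$.
Choose a prime $\p$ minimal in the support of $\bigoplus_{i>0}\Ext^i_R(N,R)$, and put $h=\min\{n,\depth R_\p\}$.
Let $j$ be the least positive integer with $\Ext^j_R(N,R)_\p\ne0$.
This module has finite length, and $j\le\Gdim N_\p\le h$.

Let $F$ be a free resolution of $N$.
Up to free summands, $X$ is $\Coker(F_0^*\to F_1^*)$.
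So there is a complex $C=(C^1\to C^2\to\cdots)$ with $C^1\in\C_n$, with $C^i=F_i^*$ for $i\ge2$, and with $\HH^i(C)\cong\Ext^i_R(N,R)$ for $i\ge1$.
Put $Q=\Coker(C^{j-1}\to C^j)$, where $C^0=0$.
The sequence
$$
0\to C^1_\p\to\cdots\to C^j_\p\to Q_\p\to0
$$
is exact, and each $C^i_\p$ has depth at least $h$.
The depth lemma gives $\depth Q_\p\ge h-j+1\ge1$.
But $Q_\p$ contains the nonzero module $\HH^j(C)_\p$ of finite length, a contradiction.
Thus $N\in\G$, and hence $X\in\G$.
\end{proof}

We now come to the main result of this section.
The step (6) $\Rightarrow$ (1) is close in spirit to a theorem of Sadeghi and Takahashi \cite[Theorem 1.3]{ST}, that a resolving subcategory closed under cosyzygies contains $k$ or lies in $\G$.

\begin{thm}\label{local}
The following are equivalent:
\begin{enumerate}
\item[{\rm(1)}] $R$ is Gorenstein or $\G=\F$;
\item[{\rm(2)}] $\G$ is contravariantly finite in $\md R$;
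\item[{\rm(3)}] $\G$ is covariantly finite in $\md R$;
\item[{\rm(4)}] $\lap\G\subseteq\rap\G$;
\item[{\rm(5)}] $\rap\G\subseteq\lap\G$;
\item[{\rm(6)}] $\lap\G$ is closed under extensions.
\end{enumerate}
If $R$ is Henselian, then for each $n\ge0$ they are also equivalent to:
\begin{enumerate}
\item[{\rm(7)}] $\gt\cap\C_n$ is covariantly finite in $\C_n$.
\end{enumerate}
\end{thm}

\begin{proof}
Over a Gorenstein local ring every module $M$ fits into exact sequences
\begin{equation}\label{ab}
0\to Y\to X\to M\to0,\qquad 0\to M\to Y'\to X'\to0
\end{equation}
with $X,X'\in\G$ and with $Y,Y'$ of finite projective dimension \cite{ABu}.
This gives (1) $\Rightarrow$ (2), the case $\G=\F$ being clear.
The implication (2) $\Rightarrow$ (4) is trivial.
By \eqref{trans}, we have (2) $\Leftrightarrow$ (3) and (4) $\Leftrightarrow$ (5).
So (4) gives $\lap\G=\rap\G$, and (6) follows from Theorem \ref{rap}.

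(6) $\Rightarrow$ (1):
Suppose first that every module of finite length is torsionless.
Then each $R/\m^t$ embeds in a finite direct sum of copies of $\HH^0_\m(R)$.
So a fixed power of $\m$ kills all the $R/\m^t$, and $R$ is Artinian.
The injective hull of $k$ then embeds in a free module, and $R$ is Gorenstein.

We may thus assume that some module $L$ of finite length is not torsionless.
Choose a nonzero element $z$ in the socle of $\Ker(L\to L^{**})$.
By Corollary \ref{embed}, we may regard $L$ as a submodule of some $Y\in\gt$.
Then $Rz\cong k$, and every homomorphism $Y\to R$ kills $z$.

Take a free presentation $F_1\xrightarrow{d}F_0\to Y\to0$, and lift $z$ to $\tilde z\in F_0$.
The map $(d,\tilde z):F_1\oplus R\to F_0$ presents $Y/Rz$.
Computing transposes from these two presentations, we get an exact sequence
$$
R\to\tr(Y/Rz)\to\tr Y\to0.
$$
The kernel of its first map consists of the elements $\varphi(\tilde z)$ with $\varphi\in F_0^*$ and $\varphi d=0$.
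It is therefore zero.
Since $Y\in\rap\G$, both $R$ and $\tr Y$ lie in $\lap\G$.
By (6), so does $\tr(Y/Rz)$, that is, $Y/Rz\in\rap\G$.
As $\rap\G$ is thick, $k\cong Rz$ lies in $\rap\G$.
Now apply Lemma \ref{cpst}.

(1) $\Rightarrow$ (7):
If $\G=\F$, then $\gt=\md R$ and there is nothing to prove.
If $R$ is Gorenstein and $M\in\C_n$, then the module $Y'$ in \eqref{ab} lies in $\gt\cap\C_n$.
The map $M\to Y'$ is a left approximation because $X'\in\G$.

(7) $\Rightarrow$ (1):
We use \cite[Lemma 5.1]{T}.
It states that over a Henselian local ring, if a subcategory $\W$ of a resolving subcategory $\mathcal M$ is closed under extensions and covariantly finite in $\mathcal M$, then ${}^{\sf L}\W\cap\mathcal M$ is contravariantly finite in $\mathcal M$.
Take $\mathcal M=\C_n$ and $\W=\gt\cap\C_n$.
By Lemma \ref{cn}, $\G$ is contravariantly finite in $\C_n$, so $\Omega^nk\in\rap\G$.
Thickness gives $k\in\rap\G$, and Lemma \ref{cpst} applies again.
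\end{proof}

Our last result was proved for Cohen--Macaulay rings in \cite[Theorem 1.4]{DLL}.
Over a Henselian ring, it shows that the equivalent conditions of \cite[Proposition 6.5]{T} hold exactly when the ring is Gorenstein.

\begin{cor}
The local ring $R$ is Gorenstein if and only if every module in $\gt$ has finite projective dimension.
\end{cor}

\begin{proof}
If $R$ is Gorenstein and $M\in\gt$, then the second sequence in \eqref{ab} splits.
So $M$ has finite projective dimension.

Conversely, suppose that every module in $\gt$ has finite projective dimension.
Lemma \ref{hull} with $C=k$ gives a nonexact complex $J\in\J$ concentrated in nonnegative degrees.
By Lemma \ref{tomod}, $J$ is perfect.
Hence
$$
\RHom_R(k,J)\cong\RHom_R(k,R)\otimes_R^{\mathbf L}J.
$$
The left side has bounded cohomology.
On the right, $\RHom_R(k,R)$ is a direct sum of shifts of $k$, and $k\otimes_R^{\mathbf L}J\ne0$.
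Therefore $\Ext^i_R(k,R)=0$ for $i\gg0$, and $R$ is Gorenstein.
\end{proof}

\end{document}
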